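\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Rev}{Rev}

\title{No Haggling over Substitutes:\\ When Item Pricing Is Exactly Optimal for a Unit-Demand Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ goods to a buyer who wants at most one of them, and whose values are independent but not identically distributed. With one good a posted price is optimal. With two or more, lotteries over the goods can earn strictly more. We determine which families of distributions make lotteries useless. Say that a CDF $F$ has \emph{increasing elasticity} if $xF'(x)/F(x)$ is non-decreasing. We prove that if every CDF is log-concave and has increasing elasticity, then the optimal mechanism is unique and posts one price per good. The number of goods is arbitrary, and their distributions may differ in both shape and support. The optimal prices are the only interior solution of the first order conditions. The result extends to production costs and to large markets with limited stock. We also prove a converse. If the elasticity of $F$ decreases anywhere, then a lottery beats every item pricing in some market made of truncated and rescaled copies of $F$. Thus, for a family of smooth log-concave CDFs closed under these two operations, item pricing is always optimal if and only if every member has increasing elasticity.
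\end{abstract}

\section{Introduction}

Many sellers offer a range of products from which a customer takes one. A hotel has rooms with different views. An airline flies the same route at several times of day. A car rental company has several models on its lot. Most such sellers post a price for each product. Some also sell an ``opaque'' option, where the customer pays less and learns only afterwards which product she got. We ask when this can raise revenue. Our model keeps two features of these markets.
\begin{itemize}
\item The buyer has unit demand, and her values for the goods are private and independent.
\item The goods are not alike. Their value distributions differ, and so do their prices.
\end{itemize}

For one good, Myerson~\cite{Mye} and Riley and Zeckhauser~\cite{RZ} proved that no selling procedure improves on a posted price. This is known as the no-haggling theorem. McAfee and McMillan~\cite{MM} proposed an extension to several goods. Thanassoulis~\cite{Tha} showed that no haggling fails already for two substitutes with independent values. A small discrete instance shows what goes wrong.

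\begin{example}[A lottery can beat item prices]
There are two goods and three equally likely types, $(4,0)$, $(0,4)$ and $(3,3)$. If both prices exceed $3$, the third type buys nothing and the revenue is at most $8/3$. Otherwise two of the types pay at most $3$, and the revenue is at most $10/3$. Now sell each good for $4$, and sell a fair coin flip between the goods for $3$. Only the third type takes the coin flip, and the revenue is $11/3$.
\end{example}

This leaves open the question of when the no-haggling theorem does hold for substitutes. The answers we know of concern either two goods, or settings in which all goods sell at the same price.

\textbf{Our first contribution is a no-haggling theorem for any number of goods with different distributions.} We show that item pricing is the unique optimal mechanism whenever each CDF is log-concave and has \emph{increasing elasticity} (IE), meaning that $xf(x)/F(x)$ is non-decreasing. The condition is imposed on each good separately. Nothing is assumed about how the goods compare with each other.

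\paragraph{Closely Related Work}
Pavlov~\cite{Pav1} showed that, under a condition of McAfee and McMillan, a unit-demand buyer receives some good with probability either $0$ or $1$. Which good she receives may still be random. He also solved the case of two i.i.d.\ values uniform on $[c,c+1]$, where a posted price is optimal for $c\le 1$~\cite{Pav2}. Thirumulanathan, Sundaresan and Narahari~\cite{TSN} extended this to two uniform values with a common lower endpoint. They report that the dual solutions are hard to find even in that case.

For many goods, Alaei et al.~\cite{AFHH} treated i.i.d.\ uniform values. Haghpanah and Hartline~\cite{HH} gave general conditions under which a \emph{single} price for all goods is optimal. For i.i.d.\ values their conditions lead to convexity of $\log F$ in $\log x$, which is the IE condition. So the condition itself is due to them. Recently Chen~\cite{Chen} gave conditions for the optimality of menus that price only the number of goods taken. Under unit demand such a menu is again a single price.

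\paragraph{Comparison.}
Under a single price, the buyer's choice depends only on her favorite good and its value. This gives a one dimensional problem from which virtual values can be built~\cite{HH}. With different prices there is no such projection. Some buyers have the highest possible value for a minor good and still purchase a major one. A lottery may be able to extract more from these buyers, and they are the main difficulty in our proof.

\paragraph{The IE Condition}
Our hypotheses say that $\log F$ is concave in $x$ and convex in $\log x$. They hold for all power laws $F(x)=(x/b)^\alpha$ with $\alpha>0$. They also hold for densities on $[0,b]$ proportional to $e^{\lambda x}$ or to $1+\lambda x$, with $\lambda\ge0$. Each good may come from a different one of these families, with its own parameters. IE is stronger than \emph{decreasing marginal revenue} (DMR), which asks that $x(1-F(x))$ be concave.

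\begin{example}[IE vs.\ DMR]\label{ex:dmr}
Under IE, $xf(x)$ is non-decreasing for $x>0$, being the product of the elasticity and $F$. So the second derivative of $x(1-F(x))$, which is $-f-(xf)'$, is negative. In the other direction, the density proportional to $2-x$ on $[0,1]$ is DMR and log-concave. Its elasticity $(2-x)/(2-x/2)$ is strictly decreasing.
\end{example}

\paragraph{Our Approach.}
We build on an idea of Devanur, Haghpanah and Psomas~\cite{DHP}, who studied a different problem, the pricing of many units of one good. They first normalize what a mechanism does at the highest type of each demand class. They then use DMR to show that, with the utility of these top types held fixed, any further utility given to lower types costs revenue.

We carry out both steps inside each region where the optimal item pricing sells a given good. Here the top of a region is a whole face. In the first step we average the excess utility of a competing mechanism, one coordinate at a time, until it is constant on that face. IE ensures that this does not lose revenue. In the second step we show that any utility above this constant costs revenue. Unlike in~\cite{DHP}, this is false pointwise, because the region meets the top faces of other goods. We therefore cut the region into slices according to the buyer's second choice. Each slice is a problem of the same kind with one good fewer, and we repeat the two steps on it.

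\subsection{Necessity of the condition}
\textbf{Our second contribution is to show that IE cannot be weakened.} Suppose that the elasticity of $F$ decreases at some point $b$. We truncate $F$ at $b$, and take enough copies to push the optimal prices close to $b$. Then we add one more copy, scaled down to have very small values. In this market a coin flip between the small good and a large one is profitable. In particular, by Example~\ref{ex:dmr}, DMR does not suffice for substitutes.

The resulting characterization concerns families of distributions. We do not classify individual markets, some of which have no profitable lottery although IE fails~\cite{Pav2}. We also do not know whether log-concavity can be dropped from the positive result.

\subsection{Other Related Work}
The algorithmic study of unit-demand pricing began with Chawla, Hartline and Kleinberg~\cite{CHK}. For independent values, lotteries improve on item pricing by a factor of at most $4$~\cite{CMS}, and Jin and Lu~\cite{JL} lowered this to $3$. For correlated values the gap is unbounded~\cite{BCKW}. With general independent discrete values, both the optimal item pricing and the optimal lottery menu are hard to compute~\cite{CDPSY,CDOPSY}.

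Exact solutions for an additive buyer appear in~\cite{MV,GK,DDT}. Writing revenue as the integral of utility against a signed measure is standard in that literature, and was adapted to restricted allocations in~\cite{KF}. Testing a pricing by adding one slightly discounted lottery goes back to Thanassoulis~\cite{Tha}; see~\cite{Tale} for many symmetric goods. We use this test for our converse.

\section{Model and Main Results}\label{sec:model}

There are $n$ goods. The buyer's value $x_i$ for good $i$ is drawn independently from an atomless CDF $F_i$ on $[a_i,b_i]$, where $a_i\le0<b_i$. The main case is $a_i=0$. Negative values will let us handle costs. Let $X=\prod_i[a_i,b_i]$, let $f_i$ be the density, and write
\[ h_i(x)=xf_i(x),\qquad r_i(x)=\frac{f_i(x)}{F_i(x)},\qquad e_i(x)=x\,r_i(x). \]
Throughout, all distributions are \emph{smooth}: $f_i$ is positive and continuously differentiable on $(a_i,b_i]$, and $h_i'$ is integrable. We extend $F_i$ by $0$ and $1$ outside its support. The positive result makes two assumptions.
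\begin{itemize}
\item $F_i$ is \emph{log-concave}, that is, $r_i$ is non-increasing on $(a_i,b_i]$.
\item $F_i$ is \emph{IE}, that is, $e_i$ is non-decreasing on $(a_i,b_i]$.
\end{itemize}

A lottery is a vector $q\ge0$ with $\sum_iq_i\le1$. An incentive compatible and individually rational mechanism is a menu of pairs $(q,\pi)$, each a lottery and its price, that contains $(0,0)$. Type $x$ chooses an entry that maximizes $x\cdot q-\pi$. We define $u(x)=\sup_{(q,\pi)}(x\cdot q-\pi)$ for all $x\in\R^n$. Then
\begin{equation}\label{eq:lip}
u\ge0,\qquad u(x)-u(x')\le\max\bigl\{0,\ \max_k\,(x_k-x_k')\bigr\}.
\end{equation}
Almost every type chooses $q=\nabla u(x)$~\cite{Roc}, so the revenue is $\Rev(u)=\E[x\cdot\nabla u(x)-u(x)]$.

An \emph{item pricing} offers good $i$ for sure at price $p_i$. Its utility function is $u_p(x)=\max\{0,\max_i(x_i-p_i)\}$, and we write $R(p)=\Rev(u_p)$. Call $p$ \emph{stationary} if $0<p_i<b_i$ and $\partial R/\partial p_i=0$ for all $i$.

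\begin{theorem}\label{thm:main}
Suppose that every $F_i$ is log-concave and IE. Then there is exactly one stationary price vector $p$. Every mechanism has $\Rev(u)\le R(p)$, with equality only if $u=u_p$ on $X$.
\end{theorem}

For the converse, the \emph{truncation} of $F$ at $b$ is the distribution of $x\sim F$ conditioned on $x\le b$. The \emph{rescaling} of $F$ by $\beta>0$ is the distribution of $\beta x$.

\begin{theorem}\label{thm:converse}
Let $F$ be a distribution on $[0,\bar b]$ that is not IE. There is a truncation $H$ of $F$, an integer $N$ and a $\beta>0$ with the following property. If $N$ goods are distributed as $H$ and one more as the rescaling of $H$ by $\beta$, then some mechanism earns strictly more than every item pricing.
\end{theorem}

The two theorems together give the characterization.

\begin{corollary}
Let $\mathcal F$ be a family of log-concave CDFs on intervals $[0,b]$ that is closed under truncation and rescaling. An item pricing is optimal in every market with independent values from $\mathcal F$ if and only if every member of $\mathcal F$ is IE.
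\end{corollary}

\paragraph{Costs, stock and time}
Theorem~\ref{thm:main} also covers a seller who has production costs, or who serves a continuum of buyers from a limited stock. Proofs omitted from the main text are in Appendix~\ref{app}.

\begin{corollary}\label{cor:cost}
Suppose that for every $i$, $a_i=0$, $F_i$ is log-concave and IE, and $f_i'$ is integrable. In each of the following problems an optimal mechanism exists, and every optimal mechanism has the utility function of an item pricing.
\begin{enumerate}
\item[(a)] Maximize profit when good $i$ has unit cost $c_i\in[0,b_i)$.
\item[(b)] Maximize revenue subject to $\E[q_i]\le y_i$ for all $i$, where $y_i>0$.
\end{enumerate}
\end{corollary}

If both parties discount the future at the same rate, then selling a good later is equivalent to selling it now with some probability. So under the hypotheses of Theorem~\ref{thm:main}, a seller with commitment power does best by keeping prices constant over time. This extends Stokey's theorem~\cite{Sto} to many varieties. It can fail for other distributions~\cite{RT}.

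\section{Item pricing is optimal}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Lemma~\ref{lem:foc} and identity~\eqref{eq:mass} use only smoothness. Everything else assumes that all $F_i$ are log-concave and IE.

\paragraph{Revenue as a signed measure:}
Let $\nu_k$ be the signed measure on $[a_k,b_k]$ with density $-h_k'$, an atom $h_k(b_k)$ at $b_k$, and an atom $-h_k(a_k^+)\ge0$ at $a_k$. Integration by parts gives $\int x\psi'(x)f_k(x)\,dx=\int\psi\,d\nu_k$ for every Lipschitz $\psi$. For $y>a_k$ we have
\begin{equation}\label{eq:cum}
\nu_k([a_k,y])=-\bar e_k(y)F_k(y),\qquad\text{where }\ \bar e_k(y)=\begin{cases}e_k(y)&y<b_k,\\0&y\ge b_k.\end{cases}
\end{equation}
For $S\subseteq[n]$, let $F_S$ be the product measure of the goods in $S$. For a number $\kappa$, let
\[ \mu_S^\kappa=\sum_{k\in S}\nu_k\otimes F_{S\setminus k}-\kappa F_S. \]
With $\mu=\mu_{[n]}^1$, Fubini's theorem gives $\Rev(u)=\int u\,d\mu$.

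For prices with $0<p_i<b_i$, let $t_i=b_i-p_i$. Let $Z=\{x\in X:x\le p\}$ be the set of types who buy nothing, and let $D_i$ be the set of types who buy good $i$. In each term of $\mu_S^\kappa$ at most one coordinate has atoms, and these lie at the endpoints of its support. So the ties $x_j-p_j=x_k-p_k$ and $x_j=p_j$ are null sets for every term, and we ignore them.

\begin{lemma}\label{lem:foc}
If $0<p_i<b_i$ for all $i$, then $\partial R/\partial p_i=-\mu(D_i)$. The revenue of item pricing is maximized in $\prod_i[0,b_i]$, and every maximizer there is stationary.
\end{lemma}

From now on we fix a stationary $p$, so that $\mu(D_i)=0$ for all $i$.

\paragraph{One dimensional facts:}
Our assumptions enter through the next lemma, in which we drop the index of the good. For $\eta\in(a,b]$, let $Y_\eta$ be distributed as $\eta-x$, where $x\sim F$ is conditioned on $x\le\eta$. For $\eta\le a$, let $Y_\eta=0$.

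\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] If $a<\eta<b$ and $\psi$ is bounded and non-decreasing, then
\[ \int_{[a,\eta]}\psi\,d\nu\le-e(\eta)\int_{[a,\eta]}\psi\,dF. \]
\item[(b)] $Y_\eta$ is stochastically non-decreasing in $\eta\le b$.
\item[(c)] If $0<y\le x\le b$, then $h'(x)/f(x)\ge e(y)>0$. Moreover, $f(x+s)/F(y+s)$ is non-increasing in $s\in[0,b-x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:cum}, the measure $\nu+e(\eta)F$ gives $[a,x]$ the mass $(e(\eta)-e(x))F(x)$ for $a<x\le\eta$. This is non-negative, and it is zero at $x=\eta$. So every upper interval of $[a,\eta]$ has non-positive mass, and the total mass is zero. Hence a non-decreasing function has a non-positive integral.

(b) For $y\ge0$ and $\eta>a$ we have $\Pr[Y_\eta\ge y]=F(\eta-y)/F(\eta)$. This is non-decreasing in $\eta$ by log-concavity.

(c) Since $h=eF$, we have $h'=e'F+ef\ge ef$, and $e(x)\ge e(y)>0$. The ratio is the product of $r(x+s)$ and $F(x+s)/F(y+s)$. Both are non-increasing by log-concavity.
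\end{proof}

Let $\psi\ge0$ be a bounded Borel function that is non-decreasing in each coordinate of $x_S$. Applying part (a) with $\eta=p_k$ to each $k\in S$, and using $e_k(p_k)>0$, we get
\begin{equation}\label{eq:zero}
\int_{x_S\le p_S}\psi\,d\mu_S^\kappa\ \le\ -\kappa\int_{x_S\le p_S}\psi\,dF_S .
\end{equation}

\paragraph{Slices:}
A \emph{slice} is a nonempty set $T\subseteq[n]$ together with offsets $d\in\R_+^T$, such that its \emph{height} $\tau=\min_{k\in T}(t_k-d_k)$ is positive. Write $S=[n]\setminus T$. The slice consists of the types that satisfy, for some \emph{level} $s\in[0,\tau]$,
\[ x_k=p_k+d_k+s\quad(k\in T),\qquad\qquad x_k\le p_k+s\quad(k\in S). \]
Thus the goods in $T$ move together, and the goods in $S$ are free below them. We call $m_k=p_k+s-x_k\ge0$ the \emph{margin} over good $k\in S$. A \emph{test function} is a bounded Borel function $w(s,m)$ on $[0,\tau]\times\R_+^S$ that is non-increasing in $s$ and in each $m_k$. In integrals we view $w$ as a function of $(s,x_S)$. For fixed $s$ it is non-decreasing in $x_S$. Define
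\[ \omega(s)=\prod_{k\in T}f_k(p_k+d_k+s),\qquad \kappa(s)=1+\sum_{k\in T}\frac{h_k'}{f_k}(p_k+d_k+s), \]
\[ I_{T,d}(w)=\int_0^\tau\omega(s)\int_{x_S\le p_S+s}w\,d\mu_S^{\kappa(s)}\,ds. \]
By Lemma~\ref{lem:one}(c), $\kappa(s)\ge1$.

The \emph{top} of the slice is its set of types at level $\tau$. The slice is \emph{capped by} $j\in T$ if $d_j=0$ and $t_j=\tau$. In that case the top lies in the face $x_j=b_j$, and the atom of $\nu_j$ there contributes
\[ C^j_{T,d}(w)=b_j\,\omega(\tau)\int_{x_S\le p_S+\tau}w(\tau,\cdot)\,dF_S. \]
We omit subscripts when the slice is clear. The region $D_i$ is the slice with $T=\{i\}$ and $d=0$, which is capped by $i$. Expanding the definition of $\mu$ gives
\begin{equation}\label{eq:cell}
\int_{D_i}w\,d\mu=I(w)+C^i(w).
\end{equation}

The first order conditions make the total mass of $D_j$ zero. The next lemma deduces from this a bound for every slice capped by $j$.

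\begin{lemma}\label{lem:mass}
Every slice capped by $j$ satisfies $I(1)+C^j(1)\le0$.
\end{lemma}
\begin{proof}
For $s\in[0,t_j]$ define
\[ G(s)=\prod_{k\ne j}F_k(p_k+s),\qquad B(s)=1+\frac{h_j'}{f_j}(p_j+s)+\sum_{k\ne j}\bar e_k(p_k+s). \]
By \eqref{eq:cum} and \eqref{eq:cell}, the equation $\mu(D_j)=0$ reads
\[ h_j(b_j)G(t_j)=\int_0^{t_j}f_j(p_j+s)G(s)B(s)\,ds. \]
For the given slice, define
\[ \rho(s)=\prod_{k\in T\setminus j}\frac{f_k(p_k+d_k+s)}{F_k(p_k+s)},\qquad \Gamma(s)=\sum_{k\in T\setminus j}\Bigl(\frac{h_k'}{f_k}(p_k+d_k+s)-e_k(p_k+s)\Bigr). \]
For $k\in T$ and $s<t_j$ we have $p_k+s<b_k$, so $\bar e_k=e_k$ at that point. Hence \eqref{eq:cum} gives $I(1)=-\int_0^{t_j}\rho f_jG\,(B+\Gamma)\,ds$. Also $C^j(1)=\rho(t_j)h_j(b_j)G(t_j)$. Substituting the first order condition, we obtain
\begin{equation}\label{eq:mass}
I(1)+C^j(1)=\int_0^{t_j}f_j(p_j+s)G(s)\Bigl[\bigl(\rho(t_j)-\rho(s)\bigr)B(s)-\rho(s)\Gamma(s)\Bigr]ds.
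\end{equation}
By Lemma~\ref{lem:one}(c), $B\ge0$, $\Gamma\ge0$, and $\rho$ is non-increasing. So the integrand is non-positive.
\end{proof}

\paragraph{Flattening the top:}
The first of our two steps makes a test function constant on the top of a slice. We average each free coordinate over those types who stay inside $X$ when all their values are raised together up to level $\tau$. The other types would first hit the top face of that coordinate, and we leave them unchanged.

\begin{lemma}\label{lem:flat}
Let $w$ be a test function on a slice, and let $\lambda$ be its average over the top with respect to $F_S$. There is a test function $\tilde w$ such that
\[ \tilde w\ge\lambda,\qquad \tilde w=\lambda\ \text{ on the top},\qquad I(\tilde w)\ge I(w). \]
Each value $\tilde w(s,m)$ is an average of values of $w(s,\cdot)$.
\end{lemma}
\begin{proof}
For $k\in S$, let $\theta_k=\max\{0,\tau-t_k\}$ and $\eta_k(s)=p_k+s-\theta_k$. Then $m_k\ge\theta_k$ if and only if $x_k\le\eta_k(s)$. Also $\eta_k(\tau)=\min\{b_k,p_k+\tau\}$, so $\eta_k(s)<b_k$ for $s<\tau$. Let $Y^k_\eta$ be the variable $Y_\eta$ for good $k$, and define
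\[ (A_kw)(s,m)=\begin{cases}w(s,m)&m_k<\theta_k,\\[2pt] \E\,w\bigl(s,\ m_{-k},\ \theta_k+Y^k_{\eta_k(s)}\bigr)&m_k\ge\theta_k,\end{cases} \]
where the last argument takes the place of $m_k$. When $\eta_k(s)>a_k$, this replaces $w$ on $\{x_k\le\eta_k(s)\}$ by its $F_k$-average over that interval.

We check that $A_kw$ is a test function. It is clearly non-increasing in $m_{-k}$. It is non-increasing in $s$ by Lemma~\ref{lem:one}(b). On $m_k\ge\theta_k$ it is constant in $m_k$ and at most $w(s,m_{-k},\theta_k)$, so it is also non-increasing in $m_k$.

Next we show that $I(A_kw)\ge I(w)$. If $\eta_k(s)<a_k$, nothing changes on the support at level $s$. We may ignore the level $\tau$ and any level with $\eta_k(s)=a_k$. So fix $s$ with $\eta=\eta_k(s)\in(a_k,b_k)$. The terms of $\mu_S^{\kappa(s)}$ that integrate $x_k$ against $F_k$ do not change. The remaining term is $\nu_k\otimes F_{S\setminus k}$. For every value of the other coordinates, Lemma~\ref{lem:one}(a) and \eqref{eq:cum} give
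\[ \int_{[a_k,\eta]}w\,d\nu_k\le-e_k(\eta)\int_{[a_k,\eta]}w\,dF_k=\int_{[a_k,\eta]}A_kw\,d\nu_k. \]
Since $A_kw=w$ for $x_k>\eta$, this term does not decrease.

Let $\tilde w$ be the result of applying $A_k$ for every $k\in S$ in turn. After $A_k$, the function does not depend on $m_k$ within $\{m_k\ge\theta_k\}$. The later operators act with $m_k$ fixed, so they preserve this. Hence $\tilde w(\tau,\cdot)$ is constant on $\{m\ge\theta\}$, which contains the top. Each $A_k$ preserves the $F_S$-average over the top, so the constant is $\lambda$. Finally, writing $\vee$ for the coordinatewise maximum, we have $\tilde w(s,m)\ge\tilde w(\tau,m\vee\theta)=\lambda$.
\end{proof}

On a slice capped by $j$ we have $C^j(w)=\lambda C^j(1)$. Lemma~\ref{lem:flat} therefore gives
\begin{equation}\label{eq:flat}
I(w)+C^j(w)\ \le\ I(\tilde w-\lambda)+\lambda\bigl(I(1)+C^j(1)\bigr),
\end{equation}
where $\tilde w-\lambda$ is a non-negative test function.

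\paragraph{Utility below the top costs revenue:}
The second step is the following lemma. When $S$ is empty, part (a) is the one dimensional comparison of~\cite{DHP}.

\begin{lemma}\label{lem:below}
Let $w\ge0$ be a test function on a slice.
\begin{enumerate}
\item[(a)] $\displaystyle I(w)\le-\int_0^\tau\omega(s)\int_{x_S\le p_S}w\,dF_S\,ds\le0$.
\item[(b)] If the slice is capped by $j$, then $I(w)+C^j(w)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a given slice, (b) follows from (a). Indeed, the first term on the right of \eqref{eq:flat} is non-positive by (a). The second is non-positive by Lemma~\ref{lem:mass}, because $\lambda\ge0$. We prove (a) by induction on $|S|$, assuming both parts for slices with fewer free goods.

We split the slice according to what the buyer would choose if offered only the goods in $S$. On the part $x_S\le p_S$ she would choose nothing. By \eqref{eq:zero} and $\kappa(s)\ge1$, this part contributes at most the bound in (a). If $S$ is empty there is no other part. It remains to show that, for each $j\in S$, the part where she would choose $j$ contributes at most zero.

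On this part, put $\sigma=x_j-p_j$ and $\delta=m_j$, so that $s=\sigma+\delta$. Fix $\delta\in(0,\tau)$. The types with this margin satisfy
\[ x_k=p_k+(d_k+\delta)+\sigma\ \ (k\in T),\qquad x_j=p_j+\sigma,\qquad x_k\le p_k+\sigma\ \ (k\in S\setminus j), \]
with $0\le\sigma\le\min\{\tau-\delta,t_j\}$. This is the slice with $T'=T\cup\{j\}$ and offsets $d'_j=0$ and $d'_k=d_k+\delta$ for $k\in T$. It is capped by $j$ exactly when $t_j\le\tau-\delta$. Its level is $\sigma$, and its margins are $m'_k=m_k-\delta$. So the restriction $w^\delta$ of $w$ to it is again a non-negative test function.

Where $p_j<x_j<b_j$, the measures $F_j$ and $\nu_j$ have densities $f_j$ and $-h_j'$. In the variables $(\delta,\sigma)$, the measure that defines $I_{T,d}$ therefore becomes
\[ d\delta\ \,\omega(\sigma+\delta)f_j(p_j+\sigma)\,d\sigma\ \,d\mu_{S\setminus j}^{\kappa'},\qquad \kappa'=\kappa(\sigma+\delta)+\frac{h_j'}{f_j}(p_j+\sigma). \]
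For fixed $\delta$, this is the measure that defines $I_{T',d'}$. The atom of $\nu_j$ at $b_j$ is present at the levels $s=t_j+\delta\le\tau$. There it gives the measure $d\delta\ \omega(t_j+\delta)h_j(b_j)\,dF_{S\setminus j}$, which for fixed $\delta$ is the one that defines $C^j_{T',d'}$. Hence the part where she would choose $j$ contributes
\[ \int_0^\tau\Bigl(I_{T',d'}(w^\delta)+\mathbf 1[t_j\le\tau-\delta]\,C^j_{T',d'}(w^\delta)\Bigr)d\delta. \]
By the induction hypothesis the integrand is non-positive. We use (b) when $t_j\le\tau-\delta$, and (a) otherwise.
\end{proof}

We can now compare an arbitrary mechanism with the item pricing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A stationary $p$ exists by Lemma~\ref{lem:foc}. For any mechanism,
\[ \Rev(u)-R(p)=\int_Zu\,d\mu+\sum_i\int_{D_i}(u-u_p)\,d\mu. \]
By \eqref{eq:lip}, $u$ is non-negative and non-decreasing. So by \eqref{eq:zero} the first term is at most $-\int_Zu\,dF_{[n]}\le0$.

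Fix $i$. For $s\in[0,t_i]$ and $m\ge0$, let $w(s,m)=u(x)-s$, where $x_i=p_i+s$ and $x_k=p_k+s-m_k$ for $k\ne i$. On $D_i$ this equals $u-u_p$. Raising $m_k$ lowers $x_k$, so it does not raise $w$. Raising $s$ raises all values by the same amount, so by \eqref{eq:lip} it does not raise $w$ either. Also $-t_i\le w\le u(p)$. Thus $w$ is a test function. Since $I(1)+C^i(1)=\mu(D_i)=0$, we get from \eqref{eq:cell}, \eqref{eq:flat} and Lemma~\ref{lem:below}(a) that
\begin{equation}\label{eq:final}
\int_{D_i}(u-u_p)\,d\mu\ \le\ I(\tilde w-\lambda)\ \le\ -\int_0^{t_i}\omega(s)\int_{x_S\le p_S}(\tilde w-\lambda)\,dF_S\,ds\ \le\ 0 .
\end{equation}
This proves that $\Rev(u)\le R(p)$.

Now suppose that equality holds. Then $u=0$ on $Z$ by continuity, and in particular $u(p)=0$. By \eqref{eq:lip}, $-s\le w(s,m)\le0$ for all $s$ and $m$. The same bounds hold for $\tilde w$, whose values are averages at the same level. Equality in \eqref{eq:final} forces $\tilde w=\lambda$ almost everywhere on $\{x_S\le p_S\}$, at almost every level. Letting $s\to0$ gives $\lambda=0$. So the continuous function $w\le0$ has average zero on the top, and it vanishes there. For any type $(s,m)$ in $D_i$, the point $(t_i,m\vee\theta)$ lies on the top, with $\theta$ as in Lemma~\ref{lem:flat}. Hence $w(s,m)\ge0$, and so $w(s,m)=0$. This shows that $u=u_p$ on $X$.

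Finally, a second stationary vector would also be optimal. It would have the same utility function, hence the same set $Z$, and hence the same prices.
\end{proof}

\section{Necessity of increasing elasticity}\label{sec:converse}

This section proves Theorem~\ref{thm:converse}. The idea is to violate Lemma~\ref{lem:mass}. In \eqref{eq:mass}, the term $(\rho(t_j)-\rho(s))B(s)$ is negligible when good $j$ has very small values. The sign of the mass is then decided by the slope of the other good's elasticity.

\paragraph{The market:}
Since $F$ is not IE, there is a point $b>0$ with $e'(b)<0$. Let $H$ be the truncation of $F$ at $b$. It has the same elasticity as $F$ on $(0,b]$. Below, $f,h,r,e$ refer to $H$. Choose $\eta\in(0,b)$ such that $e'<0$ on $[b-\eta,b]$, and let $\gamma=\E_{x\sim H}\max\{0,x-b+\eta\}>0$.

Goods $1,\dots,N$ are distributed as $H$. We fix $N\ge2$ so large that the common price $b-\gamma/2$ earns more than $b-\gamma$ from these goods. A type with utility $u(x)$ pays at most $b-u(x)$, and a price $p_1\le b-\eta$ gives $\E u\ge\gamma$. So by Lemma~\ref{lem:foc}, every optimal price vector $p^\circ\in[0,b]^N$ for these $N$ goods is interior and has $b-\eta<p_1^\circ<b$.

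Now add good $0$, distributed as the rescaling of $H$ by $\beta$. Let $p$ be an optimal item pricing for all $N+1$ goods. By Lemma~\ref{lem:foc} we may take it to be stationary. Good $0$ earns at most $\beta b$, and it diverts only those buyers whose best utility from the other goods lies in $[0,\beta b]$. So it changes the revenue by an amount that tends to zero as $\beta\to0$, uniformly over prices. Along some sequence $\beta\to0$, therefore, $(p_1,\dots,p_N)$ converges to an optimal vector $p^\circ$ as above. Far enough along this sequence, $t_0<\beta b<t_k$ for all $k\ge1$.

\paragraph{A slice of positive mass:}
Let $K(\delta)=I(1)+C^0(1)$ for the slice with $T=\{0,1\}$, $d_0=0$ and $d_1=\delta$. For small $\delta$ this slice is capped by good $0$. The definition and identity~\eqref{eq:mass} also make sense for small negative $\delta$, and $K$ is continuous near zero.

\begin{lemma}\label{lem:kink}
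For all small enough $\beta$ in the sequence, $K(0)>0$.
\end{lemma}
\begin{proof}
At $\delta=0$ we have $\rho(s)=r(p_1+s)$. Since $h'/f-e=e'/r$, we also have $\rho(s)\Gamma(s)=e'(p_1+s)$. So \eqref{eq:mass} becomes
\[ K(0)=\int_0^{t_0}f_0(p_0+s)G(s)\Bigl[\bigl(\rho(t_0)-\rho(s)\bigr)B(s)-e'(p_1+s)\Bigr]ds. \]
As $\beta\to0$, uniformly in $s\in[0,t_0]$,
\[ G(s)\to\prod_{k\ge1}H(p_k^\circ)>0,\qquad \rho(t_0)-\rho(s)\to0,\qquad -e'(p_1+s)\to-e'(p_1^\circ)>0. \]
It therefore suffices to bound $\int f_0|B|\big/\int f_0$ independently of $\beta$. The terms $\bar e_k(p_k+s)$ in $B$ are bounded, because each $p_k$ converges to a positive limit. For the term $h_0'/f_0$, note that $h_0(x)=h(x/\beta)$. With $y=p_0/\beta\in(0,b)$,
\[ \frac{\int_0^{t_0}|h_0'(p_0+s)|\,ds}{\int_0^{t_0}f_0(p_0+s)\,ds}=\frac{\int_y^b|h'(x)|\,dx}{1-H(y)}. \]
The right side is continuous in $y$ and has finite limits at $0$ and at $b$. Hence it is bounded.
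\end{proof}

\paragraph{The profitable lottery:}
A slightly discounted coin flip between goods $0$ and $1$ raises utility only near this slice, whose mass is positive.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Fix $\beta$ as in Lemma~\ref{lem:kink}. Add to the item pricing $p$ the lottery that gives goods $0$ and $1$ with probability $1/2$ each, at price $(p_0+p_1)/2-\varepsilon$. Write $s_k=x_k-p_k$ and $z=\max\{0,s_2,\dots,s_N\}$. The revenue changes by $\int\Delta\,d\mu$, where
\[ \Delta=\Bigl(\varepsilon+\tfrac12(s_0+s_1)-\max\{s_0,s_1,z\}\Bigr)_+ \]
is the increase in utility. We compare $\Delta$ with
\[ \Delta'=\bigl(\varepsilon-\tfrac12|s_1-s_0|\bigr)_+\,\mathbf 1[s_0\ge z]. \]
Both functions lie in $[0,\varepsilon]$. They agree outside the set
\[ E=\{\,|s_1-s_0|<2\varepsilon,\ \ z-2\varepsilon<s_0<z\,\}. \]

On $E\cap X$ we have $-2\varepsilon<s_0\le t_0<t_1$. So for small $\varepsilon$, given the other values, $x_1$ is confined to an interval of length $4\varepsilon$ inside a fixed compact subset of $(0,b)$. There $F_1$ and $\nu_1$ have bounded densities. The other values lie in $\{z-2\varepsilon<s_0<z\}$, which decreases to the empty set as $\varepsilon\to0$. Hence $|\mu|(E)=o(\varepsilon)$, and $\int(\Delta-\Delta')\,d\mu=o(\varepsilon^2)$.

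Finally, we integrate $\Delta'$ first over the types with a fixed value of $\delta=s_1-s_0$. This gives
\[ \int\Delta'\,d\mu=\int_{-2\varepsilon}^{2\varepsilon}\bigl(\varepsilon-\tfrac12|\delta|\bigr)K(\delta)\,d\delta=2\varepsilon^2K(0)+o(\varepsilon^2). \]
For small $\varepsilon$, the new menu therefore earns strictly more than the best item pricing.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
Lower $p_i$ by $\varepsilon$. The increase in $u_p$, divided by $\varepsilon$, lies in $[0,1]$. It converges pointwise to the indicator that good $i$ is among the buyer's best options. If we raise $p_i$ instead, the decrease divided by $\varepsilon$ converges to the indicator that good $i$ is her only best option. At an interior $p$ ties are null. So dominated convergence in $R(p)=\int u_p\,d\mu$ gives $\partial R/\partial p_i=-\mu(D_i)$.

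A price above $b_i$ is equivalent to the price $b_i$. Suppose that some prices are non-positive, and raise all of these to some $\varepsilon\in(0,\min_ib_i)$. Buyers who paid a positive price keep their choice. The others now pay at least zero, and a positive fraction of them pay $\varepsilon$. So the revenue strictly increases. Since $R$ is continuous, it attains its maximum in $\prod_i[0,b_i]$, and every maximizer has positive prices.

If a maximizer had $p_i=b_i$, then lowering $p_i$ would raise the revenue at the rate
\[ \mu\bigl(\{x_i=b_i,\ x\le p\}\bigr)=h_i(b_i)\prod_{k\ne i}F_k(p_k)>0. \]
So every maximizer is interior, and hence stationary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
(a) Replace each value $x_i$ by $x_i-c_i$, and each menu entry $(q,\pi)$ by $(q,\pi-c\cdot q)$. This preserves all utilities and turns profit into revenue. The new distributions are log-concave, and they are smooth because $f_i'$ is integrable. The new elasticity at $x-c_i$ is $e_i(x)-c_ir_i(x)$, which is non-decreasing. So Theorem~\ref{thm:main} applies.

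(b) The utility functions of mechanisms are the non-negative convex functions on $X$ whose gradient is almost everywhere a lottery~\cite{Roc}. They form a convex set. Those with non-negative revenue are uniformly bounded and uniformly Lipschitz, so they form a compact set. By integration by parts, $\Rev(u)$ and $\E[\partial_iu]$ are continuous and linear in $u$. Hence an optimum exists.

Let $u$ be any optimum. The function $0$ satisfies all constraints strictly, so there are Lagrange multipliers $c\ge0$. That is, $u$ maximizes the unconstrained profit with costs $c$, and $\E[\partial_iu]=y_i$ whenever $c_i>0$. By part (a), it suffices to show that $c_i<b_i$ for all $i$.

Suppose that $c_i\ge b_i$. For each $\xi\in[0,b_i]$, the function $x\mapsto u(\xi,x_{-i})$ is the utility function of a mechanism that never sells good $i$. By independence, the average profit of these mechanisms over $\xi\sim F_i$ equals the profit of $u$ plus $\E[(c_i-x_i)\,\partial_iu]$. The last term is positive, because $x_i<c_i$ almost surely and $\E[\partial_iu]=y_i>0$. This contradicts the fact that $u$ maximizes profit.
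\end{proof}

\end{document}
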